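\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Successive Sign Changes of the Twist Order Parameter\\
in Heisenberg Chains of Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the twist order parameter $z_L$ of Nakamura and Todo changes
sign at least $2S$ times in the bond-alternating spin-$S$ Heisenberg ring,
for every $S$ and every even length $L>2S+1$. For the uniform ring with
integer spin we prove $(-1)^Sz_L>0$ at every even length. No energy gap is
assumed. Both results follow from a theorem on connected unfrustrated
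Heisenberg magnets: the Lee--Yang zeros of the twisted ground-state
generating function are simple. The number of valence bonds measured by
$z_L$ can therefore change by only one at a time. We also determine the signs
of the two twist order parameters of the unfrustrated two-leg ladder.
\end{abstract}

\section{Introduction}

Haldane's conjecture \cite{Haldane} has a well-known extension to the
spin-$S$ chain with alternating bonds,
\begin{equation}
 \cH(\delta)=\sum_{j=1}^{L}\,[1-\delta(-1)^j]\,\bm S_j\cdot\bm S_{j+1},
 \qquad -1\le\delta\le1 ,
 \label{chain}
\end{equation}
where $L\ge4$ is even and $\bm S_{L+1}=\bm S_1$. Affleck and Haldane
predicted $2S$ transitions as $\delta$ crosses this interval \cite{AH}. In the
valence-bond-solid (VBS) picture \cite{AKLT}, each transition moves one
singlet from every even link to an odd link. To detect these transitions,
Nakamura and Todo \cite{NT} used the expectation of the Lieb--Schultz--Mattis
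(LSM) twist \cite{LSM} in the ground state $\Psi_0$. It is the case $q=1$ of
\begin{equation}
 z_L^{(q)}=\langle\Psi_0|\exp\Bigl[\frac{2\pi iq}{L}\sum_{j=1}^LjS_j^z\Bigr]
 |\Psi_0\rangle,\qquad q=1,2,\dots,\qquad z_L\equiv z_L^{(1)} .
 \label{zL}
\end{equation}
They found $z_L=(-1)^n[1-O(1/L)]$ in a VBS state with $n$ singlets on the link
$(L,1)$. For the Heisenberg chain itself, they observed the successive zeros
of $z_L$ by Monte Carlo simulation for $2S\le4$.

Later rigorous work has concerned gapped states. Tasaki made the sign of a
local twist into a $\mathbb Z_2$ index \cite{T18} and identified it with
Ogata's index \cite{T26}; see Ref.~\cite{SYF} for SU($N$) chains. He also
showed that the index of the uniform integer-spin chain is $(-1)^S$, assuming
a gap for open chains with boundary fields \cite{T25}. For $S=1$, recent
preprints of OpenAI prove this gap and the gap on even rings \cite{OpenAI}.
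A sign, however, counts transitions only modulo two. Comparing the signs at
$\delta=-1,0,1$ can force at most two transitions, and it forces none for
even $S$.

Integer invariants can be defined with the help of a staggered field. The
pump Chern number \cite{KH} and the integrated higher Berry curvature
\cite{MCHW} have been computed numerically for small $S$, and they count the
valence bonds. But an integer invariant fixes only the total change, $2S$. It
does not prevent several valence bonds from moving at the same $\delta$. This
does happen for two uncoupled $S=1/2$ chains, whose $z_L$ is a square and never
changes sign.

In this paper we prove that such coincidences are impossible in any finite
connected unfrustrated Heisenberg magnet. It follows that $z_L^{(q)}$ changes
sign at least $2qS$ times whenever $L>q(2S+1)$. Thus the sequence of zeros seen
in Ref.~\cite{NT} exists for all spins, in the true ground state. We also
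obtain the exact sign of $z_L^{(q)}$ in the uniform chain and of the twist
order parameters in the unfrustrated ladder. These theorems hold at each
finite size. We do not prove that the zeros stay apart as $L\to\infty$.

Our starting point is the quantum Lee--Yang theorem of Asano, Suzuki and Fisher
\cite{ASF}, in the tensor form of Ref.~\cite{WBGL}. It has recently been used
to prove gaps in a nonzero staggered field \cite{gaps}. Here the field is zero,
and we need the multiplicity of the zeros as well as their location. For
connected classical Ising ferromagnets the zeros are known to be simple
\cite{NG}. We are not aware of such a result for the Heisenberg ground state.

\section{Properties of the Order Parameter}

Let $\Lambda$ be a finite set of sites, with spins of magnitude $S_x$ and
sublattice signs $\sigma_x=\pm1$. We consider
\begin{equation}
 \cH=\sum_{\{x,y\}}J_{xy}\,\bm S_x\cdot\bm S_y,\qquad
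 \sigma_x\sigma_yJ_{xy}\le0,\qquad \sum_x\sigma_xS_x=0 .
 \label{model}
\end{equation}
A pair with $J_{xy}\ne0$ is called a bond, and we assume that the bonds connect
$\Lambda$. By the Marshall--Lieb--Mattis theorem \cite{LM}, the normalized
ground state $\Psi_0$ is unique and is a singlet. After one sublattice is
rotated by $\pi$ about the $z$ axis, its coefficients can be chosen strictly
positive on all configurations with $S^z_{\rm tot}=0$.

For real angles $\theta_x$, put
\begin{equation}
 K_x=\sigma_xS_x^z,\qquad M=\sum_xK_x,\qquad
 U=\exp\Bigl[i\sum_x\theta_xS_x^z\Bigr],\qquad
 f(s)=\langle\Psi_0|Ue^{sM}|\Psi_0\rangle .
\end{equation}
The order parameter is $z=f(0)$. Spin reversal gives
\begin{equation}
 \overline{f(s)}=f(-\bar s),
 \label{flip}
\end{equation}
so $z$ is real and $f'(0)$ is imaginary.

\begin{theorem}\label{simple}
For every connected model \eqref{model} and all real angles $\theta_x$, the
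zeros of $f$ are purely imaginary and simple. In particular, $z$ and
$\langle\Psi_0|UM|\Psi_0\rangle$ never vanish together.
\end{theorem}

It suffices to prove this for spin $1/2$. To see this, replace each $\bm S_x$
by a sum of $2S_x$ spins $1/2$, all with the same $\sigma_x$ and $\theta_x$.
The new model is connected and satisfies \eqref{model}. By uniqueness and
positivity, its ground state is symmetric under permutations within each
original site. It is therefore the original ground state. In
Secs.~\ref{sec:LY} and \ref{sec:simple} all spins are $1/2$, and we subtract a
constant from $\cH$ so that $\cH\Psi_0=0$.

\subsection{The Lee--Yang property}\label{sec:LY}

The facts in this subsection are essentially known \cite{ASF,WBGL}. We derive
them in the form needed below. For $X\subset\Lambda$, let $|X\rangle$ be the
basis state with $K_x=-1/2$ on $X$ and $K_x=1/2$ elsewhere. Thus
$|\emptyset\rangle$ is a N\'eel state. To a vector $\Phi$ and an operator $B$
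we associate the polynomials
\[
 \sum_X\langle X|\Phi\rangle\,u^X,\qquad
 \sum_{X,Y}\langle X|B|Y\rangle\,u^Xv^Y,\qquad u^X=\prod_{x\in X}u_x .
\]
We call $\Phi$ or $B$ \emph{Lee--Yang} (LY) if its polynomial has no zero when
all variables lie in the open unit disc. Adjoints and tensor products preserve
this property. So do nonzero limits, by Hurwitz's theorem. Moreover:
\begin{enumerate}
\item[(L1)] If $B,B',\Phi$ are LY, then $BB'$ and $B\Phi$ are LY unless they
are zero.
\item[(L2)] If $\Phi,\Phi'$ are LY and $\re s>0$, then
$\langle\Phi|e^{sM}|\Phi'\rangle\ne0$.
\end{enumerate}
Indeed, suppose that $a_0+a_1u+a_2v+a_3uv$ has no zero for $|u|,|v|<1$.
Setting $u=v$ gives $a_0\ne0$ and $|a_3|\le|a_0|$. Hence $a_0+a_3\zeta\neq0$ for
$|\zeta|<1$. Applying this Asano contraction at each site shows that a sum over
intermediate states $X$, weighted by $\zeta^{|X|}$, is free of zeros. Taking
$\zeta=e^{-s}$ gives (L2), and letting $\zeta\to1$ gives (L1).

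The operators $K_x$ and $U$ are LY by inspection. So is $e^{-t\cH}$ for $t\ge0$.
To check this, note that the polynomial of
$\exp(-tJ_{xy}\bm S_x\cdot\bm S_y)$ on the two sites is proportional to
\begin{equation}
 (1+\xi_1\xi_2)(1+\xi_3\xi_4)+\tau(1+\xi_1\xi_4)(1+\xi_3\xi_2),\qquad\tau\ge0 .
 \label{gate}
\end{equation}
Here $(\xi_1,\dots,\xi_4)=(u_x,v_x,-v_y,-u_y)$ for an antiferromagnetic bond,
and $(u_x,v_x,u_y,v_y)$ for a ferromagnetic one. A zero of \eqref{gate} would
give $\mu(\xi_1)=-\tau\mu(\xi_3)$, where
$\mu(\zeta)=(1+\xi_2\zeta)/(1+\xi_4\zeta)$. This is impossible, because $\mu$
maps the unit disc onto a convex set that does not contain $0$. The Trotter
formula now gives the claim. Since $e^{-t\cH}|\emptyset\rangle$ tends to a
nonzero multiple of $\Psi_0$, the ground state is LY.

We also need the one-site operators
\begin{equation}
 A_{x,\lambda}=\begin{pmatrix}1&-\bar\lambda\\ \lambda&-1\end{pmatrix},
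 \qquad\lambda\in\{1,i,-1,-i\},
\end{equation}
written in the basis $K_x=1/2,-1/2$. They satisfy $A_{x,\lambda}^2=0$ and
$\sum_\lambda A_{x,\lambda}=8K_x$. Their real span is that of $K_x$, $iS^1_x$
and $iS^2_x$, where $S^1_x,S^2_x$ are the transverse spin components. With
$a=\lambda u$ and $b=-\bar\lambda v$, the polynomial of $1+wA_{x,\lambda}$ is
\[
 (1+a)(1+b)\Bigl[w+\frac12\,\frac{1-a}{1+a}+\frac12\,\frac{1-b}{1+b}\Bigr].
\]
For $\re w\ge0$ and $|a|,|b|<1$ the bracket has positive real part. Therefore,
if each $A_i$ is one of the $A_{x,\lambda}$, the product
\begin{equation}
 W(w)=e^{-t_0\cH}(1+w_1A_1)e^{-t_1\cH}\cdots(1+w_rA_r)e^{-t_r\cH}
 \label{word}
\end{equation}
is invertible and LY whenever all $t_i\ge0$ and all $\re w_i\ge0$.

By (L2) and \eqref{flip}, the zeros of $f$ are purely imaginary. It remains to
prove that they are simple.

\subsection{The multiplicity of the zeros}\label{sec:simple}

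The idea is that the exchange interaction acts like a heat flow, which would
split a multiple zero, whereas the ground state is stationary. This mechanism
is familiar for entire functions of one variable \cite{CSV}. To use it here we
need a lemma, whose part (a) is a version of a standard property of hyperbolic
polynomials \cite{ABG}.

\begin{lemma}
Let $G(s,w)$ be entire on $\mathbb C\times\mathbb C^r$, and nonzero whenever
$\re s>0$ and all $\re w_i\ge0$. Let $G(s,0)$ have a zero of order $k\ge1$ at
$s=0$.
\begin{enumerate}
\item[\rm(a)] All Taylor coefficients of $G$ at the origin of total degree less
than $k$ vanish.
\item[\rm(b)] If the coefficients of $s^{k-1}w_i$ also vanish for all $i$, then
$\partial_s^jG(0,w)\equiv0$ for $j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Weierstrass preparation theorem, near the origin $G$ is a nonvanishing
analytic function times $\prod_{j=1}^k(s-\rho_j(w))$. The roots tend to $0$ with
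$w$, and their symmetric polynomials are analytic in $w$. Put
$p_1=\sum_j\rho_j$, $p_2=\sum_j\rho_j^2$ and
$C=\{w:\re w_i\ge0\text{ for all }i\}$. For small $w\in C$ we have
$\re\rho_j\le0$.

(a) On $C$ we have $|\re\rho_j|\le|p_1|=O(|w|)$, and hence
$\im p_2=2\sum_j\re\rho_j\im\rho_j=o(|w|)$. The linear part of $p_2$ is thus real
on an open set, so it is zero. It follows that
\[
 \sum_j|\rho_j|^2=2\sum_j(\re\rho_j)^2-\re p_2=O(|w|^2)\qquad\text{on }C .
\]
The $l$th elementary symmetric polynomial of the roots is then $O(|w|^l)$ on a
cone with nonempty interior. So it has no terms of degree less than $l$, which
proves (a).

(b) By (a), the hypothesis says that $p_1$ has no linear part. Suppose that
$p_1\not\equiv0$, and let $P$ be its lowest homogeneous part, of degree $d\ge2$.
Choose $a$ with positive entries and $P(a)\ne0$. Taking
$w=\epsilon e^{i\alpha}a$ with $\epsilon\downarrow0$ gives
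$\re[e^{id\alpha}P(a)]\le0$ for all $|\alpha|\le\pi/2$, which is impossible.
So $p_1\equiv0$, and all $\rho_j$ are imaginary on $C$. The analytic function
$p_2=-\sum_j|\rho_j|^2$ is then real on an open set, and so equals $p_2(0)=0$.
Thus all the roots vanish on an open set, and analytic continuation gives (b).
\end{proof}

For an LY vector $\Phi$, let $k(\Phi)\ge0$ be the order of vanishing of
$\langle\Phi|e^{sM}|\Psi_0\rangle$ at $s=0$. It is finite by (L2). Apply part (a)
to $G=\langle\Phi|e^{sM}W(w)|\Psi_0\rangle$, noting that $W(0)\Psi_0=\Psi_0$.
The identity and the $A_{x,\lambda}$ span all operators at site $x$, so
\begin{equation}
 \langle\Phi|e^{-t_0\cH}B_1e^{-t_1\cH}B_2\cdots e^{-t_{j-1}\cH}B_j|\Psi_0\rangle=0
 \qquad\text{if } j<k(\Phi),
 \label{vanish}
\end{equation}
for all $t_i\ge0$ and all sums $B_i$ of one-site operators.

\begin{proposition}
Every LY vector $\Phi$ with $S^z_{\rm tot}\Phi=0$ has $k(\Phi)\le1$.
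\end{proposition}

This implies Theorem~\ref{simple}. The choice $\Phi=U^\dagger\Psi_0$ excludes a
multiple zero at $s=0$. A zero at $s=i\eta$ is moved to $s=0$ by replacing
$\theta_x$ with $\theta_x+\eta\sigma_x$.

\begin{proof}
\emph{Step 1. Reduction to a double zero.}
Suppose $k=k(\Phi)\ge2$. Since $\langle\Phi|M^k|\Psi_0\rangle\ne0$, there are
sites $x_1,\dots,x_{k-2}$ with
$\langle\Phi|K_{x_1}\cdots K_{x_{k-2}}M^2|\Psi_0\rangle\ne0$. The vector
$K_{x_1}\cdots K_{x_{k-2}}\Phi$ is LY and has $S^z_{\rm tot}=0$. By
\eqref{vanish}, its order is exactly two. So we may assume $k(\Phi)=2$.

For $t\ge0$ define the LY vector $\Phi_t=e^{-t\cH}\Phi$, and put
\[
 c_x(t)=\langle\Phi_t|K_xM|\Psi_0\rangle,\qquad
 c(t)=\sum_xc_x(t)=\langle\Phi_t|M^2|\Psi_0\rangle .
\]
These functions are analytic in $t$, and $c(0)\neq0$. Call $t$ \emph{regular} if
$c(t)\ne0$. All times outside a discrete set are regular. By \eqref{vanish},
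\begin{equation}
 \langle\Phi_t|B|\Psi_0\rangle=0\quad
 \text{for every one-site operator $B$, including }B=1 .
 \label{onesite}
\end{equation}

\emph{Step 2. A quadratic form with one positive direction.}
Fix a regular $t$. On the real span $V$ of all the $A_{x,\lambda}$, define
\[
 Q(A,B)=\langle\Phi_t|AB|\Psi_0\rangle/c(t),\qquad\text{so that }Q(M,M)=1 .
\]
By \eqref{onesite}, $Q(A,B)=0$ if $A$ and $B$ act on the same site. Hence $Q$ is
symmetric. We extend it complex-bilinearly.

List all the $A_{x,\lambda}$ as $A_1,\dots,A_r$, and write $A_w=\sum_iw_iA_i$.
Then $A_w=8M$ at $w=(1,\dots,1)$. By \eqref{onesite},
\[
 \lim_{\epsilon\downarrow0}\ \lim_{s\downarrow0}\ \epsilon^{-2}
 \langle\Phi_t|e^{sM}\prod_i(1+\epsilon w_iA_i)|\Psi_0\rangle
 =\tfrac12c(t)\,Q(A_w,A_w).
\]
By (L2) and Hurwitz's theorem, $Q(A_w,A_w)\ne0$ when all $\re w_i>0$.

We draw the usual consequences of this half-plane property \cite{COSW}. If
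$A\in V$ and $\xi$ is not real, then one of $\pm i(A+\xi M)$ has the form $A_w$
with all $\re w_i>0$. So the polynomial
\[
 Q(A+\xi M,A+\xi M)=\xi^2+2Q(A,M)\xi+Q(A,A)
\]
has only real roots. Thus $Q$ is real on $V$, and $Q(A,A)\le Q(A,M)^2$. In
particular, $Q$ is negative semidefinite on $M^\perp=\{A\in V:Q(A,M)=0\}$. Since
$V=\mathbb RM\oplus M^\perp$, the Schwarz inequality on $M^\perp$ gives
\begin{equation}
 A\in V,\quad Q(A,M)=Q(A,A)=0\quad\Longrightarrow\quad Q(A,\cdot\,)=0 .
 \label{null}
\end{equation}
Also, $Q(A_w,A_w)$ has no zero for positive $w$, so it is positive there.
Letting $A_w\to K_x+K_y$, we obtain
\begin{equation}
 Q(K_x,K_y)\ge0,\qquad\text{and hence}\qquad c_x(t)/c(t)=Q(K_x,M)\ge0 .
 \label{pos}
\end{equation}

\emph{Step 3. The eigenvalue equation.}
Let $A=iS^1_x$ or $iS^2_x$. Then $Q(A,A)=0$. Also $Q(A,M)=0$, because $\Phi_t$
and $\Psi_0$ both have $S^z_{\rm tot}=0$. By \eqref{null}, the transverse terms
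of $\cH$ have no matrix element between $\Phi_t$ and $\Psi_0$. By
\eqref{onesite}, neither does its constant term. Therefore
\[
 0=\langle\Phi_t|\cH|\Psi_0\rangle=-c(t)\sum_{\{x,y\}}|J_{xy}|\,Q(K_x,K_y).
\]
With \eqref{pos}, this shows that at every regular time
\begin{equation}
 Q(K_x,K_y)=0\qquad\text{on every bond }\{x,y\}.
 \label{bond}
\end{equation}

\emph{Step 4. No function $c_y$ vanishes identically.}
Suppose $c_y\equiv0$. Then the LY vector $K_y\Phi_t$ is orthogonal to $\Psi_0$
and to $M\Psi_0$, so its order is at least two. By \eqref{vanish},
\begin{equation}
 \langle\Phi|e^{-t\cH}K_y\,e^{-t'\cH}M|\Psi_0\rangle=0\qquad(t,t'\ge0).
 \label{twotime}
\end{equation}
The same holds with $A_{y,\lambda}$ in place of $K_y$, since the transverse part
of $A_{y,\lambda}$ changes $S^z_{\rm tot}$.

Take a product \eqref{word} with all $A_i$ at site $y$ and with $\sum_it_i$
regular. The function $G(s,w)=\langle\Phi|W(w)e^{sM}|\Psi_0\rangle$ satisfies the
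hypothesis of the Lemma with $k=2$. Its coefficients of $sw_i$ vanish by
\eqref{twotime}. Part (b) gives $\langle\Phi|W(w)M|\Psi_0\rangle=0$ for all $w$.
By continuity this holds for all $t_i\ge0$. Now take $r=2$, $t_0=t$ and $t_2=0$,
and differentiate at $t_1=0$. Comparing coefficients in $w$, we find
\begin{equation}
 \langle\Phi_t|B\,\cH B'M|\Psi_0\rangle=0
 \qquad\text{for all operators $B,B'$ at site }y .
 \label{BHB}
\end{equation}
Let $P^0=1,P^1,P^2,P^3=2S_y^z$ be the Pauli matrices at $y$. Summing over them
takes a partial trace at that site:
\[
 \sum_{\nu=0}^3P^\nu P^3\,\cH P^\nu=2\operatorname{tr}_y(P^3\cH)
 =2\sum_xJ_{xy}S^z_x=-2\sigma_y\sum_x|J_{xy}|K_x .
\]
So \eqref{BHB} gives $\sum_x|J_{xy}|c_x(t)=0$. By \eqref{pos}, $c_x$ vanishes at
all regular times for every neighbor $x$ of $y$, and hence $c_x\equiv0$. Since
the bonds connect $\Lambda$, we get $c\equiv0$. This contradicts $c(0)\ne0$.

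\emph{Step 5. Conclusion.}
By Step 4 and analyticity, there is a regular $t$ at which every
$m_x=Q(K_x,M)$ is nonzero. For a bond $\{x,y\}$, put $A=K_x/m_x-K_y/m_y$. Then
$Q(A,M)=0$, and $Q(A,A)=0$ by \eqref{bond}. By \eqref{null}, the linear form
$Q(K_x,\cdot\,)/m_x$ is the same at both ends of each bond. It is therefore
independent of $x$. So for any two sites,
\[
 Q(K_x,K_y)=(m_x/m_y)\,Q(K_y,K_y)=0 .
\]
Summing over $x$ and $y$ contradicts $Q(M,M)=1$.
\end{proof}

\subsection{The number of valence bonds}\label{sec:N}

We return to general spins. Put $R=\sum_xS_x$ and
$\Theta=\sum_x\sigma_xS_x\theta_x$. The function $e^{-Rs}f(s)$ is a polynomial of
degree $2R$ in $e^{-s}$. By Theorem~\ref{simple},
\begin{equation}
 f(s)=p\,e^{Rs+i\Theta}\prod_{j=1}^{2R}\bigl(1-e^{i\alpha_j-s}\bigr),
 \label{factor}
\end{equation}
where $p>0$ is the probability of the N\'eel configuration, and the real numbers
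$\alpha_j$ are distinct modulo $2\pi$. We follow the argument of $f(s)$
continuously along the real axis, starting from the value $\Theta$ at
$s=+\infty$, and define
\begin{equation}
 N=\frac1\pi\lim_{s\downarrow0}\arg f(s)=\frac\Theta\pi+\sum_jb(\alpha_j).
 \label{N}
\end{equation}
Here $b$ is $2\pi$-periodic, with $b(0)=0$ and $b(\alpha)=(\alpha-\pi)/2\pi$ for
$0<\alpha<2\pi$. Counting valence bonds by interpolating to a N\'eel state is
the idea of Refs.~\cite{KH,MCHW}, and $N$ is a finite-size version of that
count. What Theorem~\ref{simple} adds is properties (N2) and (N3) below.

\begin{enumerate}
\item[(N1)] If $z\ne0$, then $N$ is an integer and $(-1)^Nz>0$. It is locally
constant as a function of the couplings and angles.
\item[(N2)] If $z=0$, then $N$ is half an odd integer.
\item[(N3)] Near a point with $z=0$, $N$ differs from its value at that point by
at most $1/2$.
\end{enumerate}
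Property (N1) follows from \eqref{N}, since $z$ is real and the $\alpha_j$ vary
continuously. Property (N2) holds because $f'(0)$ is imaginary and nonzero. For
(N3), exactly one $\alpha_j$ equals $0$ modulo $2\pi$ at the given point. Its
term in \eqref{N} is zero there and stays in $(-1/2,1/2)$ nearby. All other terms
are continuous, and $2N$ is an integer.

There are also three exact rules.
\begin{enumerate}
\item[(i)] Adding a constant to all angles changes neither $f$ nor $\Theta$, and
so leaves $N$ fixed.
\item[(ii)] Adding $2\pi$ to $\theta_x$ leaves the $\alpha_j$ fixed, and so adds
$2\sigma_xS_x$ to $N$.
\item[(iii)] Reversing all $\sigma_x$ sends $\Theta$ to $-\Theta$ and, by
\eqref{flip}, conjugates $f$ on the real axis. It therefore sends $N$ to $-N$.
\end{enumerate}
Suppose now that $\Lambda$ is a ring of $L$ cells, with angle $2\pi qj/L$ on cell
$j=1,\dots,L$. Suppose that translation by one cell preserves the spin
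magnitudes, reverses $\sigma$, and carries $\cH$ to $\cH'$. The translation adds
$2\pi q/L$ to every angle and subtracts a further $2\pi q$ on cell $L$. The three
rules give
\begin{equation}
 N[\cH]+N[\cH']=2q\sum_{x\in\text{cell }L}\sigma_xS_x .
 \label{sumrule}
\end{equation}

We shall also use $N$ for a product of singlet dimers that is a limit of ground
states of connected models. Such a state still has $p>0$ and the factorization
\eqref{factor}, although the $\alpha_j$ may coincide. Property (N1) and
Eq.~\eqref{sumrule} do not use distinctness, so they remain valid.

\section{Application to Physical Systems}

\subsection{The Heisenberg chain with alternating bonds}

For the chain \eqref{chain} we take $\sigma_j=(-1)^j$ and $\theta_j=2\pi qj/L$,
and write $N(\delta)$ for the number \eqref{N}.

\begin{theorem}\label{main}
Let $2S$ and $q$ be positive integers, and let $L\ge4$ be even.
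\begin{enumerate}
\item[\rm(a)] If $qS$ is an integer, then $(-1)^{qS}z_L^{(q)}>0$ at $\delta=0$.
Otherwise $z_L^{(q)}=0$ there.
\item[\rm(b)] If $L>q(2S+1)$, there are points
$-1<\delta_1<\delta_2<\dots<\delta_{2qS}<1$ at which $z_L^{(q)}$ changes sign.
Across $\delta_l$, the integer $N$ drops from $2qS-l+1$ to $2qS-l$.
\end{enumerate}
In particular, for $L>2S+1$ the order parameter $z_L$ changes sign at least $2S$
times, and each of the values $N=2S,2S-1,\dots,0$ is taken on an open interval
of $\delta$.
\end{theorem}

\begin{proof}
Translation by one site reverses both $\delta$ and $\sigma$. So \eqref{sumrule}
gives
\begin{equation}
 N(\delta)+N(-\delta)=2qS .
 \label{mirror}
\end{equation}
Thus $N(0)=qS$, and (a) follows from (N1) and (N2).

At $\delta=1$ the ground state is the product of singlets on the links
$(2j-1,2j)$. For the angles $\theta_j=\kappa j$ it gives
\[
 z=\left[\frac{\sin((2S+1)\kappa/2)}{(2S+1)\sin(\kappa/2)}\right]^{L/2},
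\]
which is positive for $0\le\kappa<2\pi/(2S+1)$. At $\kappa=0$ we have $f(s)>0$
for real $s$, so $N=0$. The condition $L>q(2S+1)$ lets us increase $\kappa$ to
$2\pi q/L$ without meeting a zero. Hence $N(1)=0$ by (N1), and $N(-1)=2qS$ by
\eqref{mirror}. For $q=1$ these are the numbers of valence bonds on the link
$(L,1)$ in the two dimer states.

The ground state is nondegenerate on the closed interval $[-1,1]$, so
$z_L^{(q)}$ is real analytic there. It is nonzero at both ends, and therefore has
finitely many zeros. Between successive zeros $N$ is a constant integer. By
(N3), the integers on the two sides of a zero differ by at most one. In going
from $2qS$ to $0$, then, $N$ cannot skip any integer. Let $\delta_l$ be the first
zero after which $N=2qS-l$. These points are distinct and in increasing order.
By (N1), the sign changes at each of them.
\end{proof}

The strict inequality in (a) does not follow from symmetry alone. The uniform
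$S=1/2$ XX ring has the same translation, U(1) and spin-reversal symmetries. Yet
its $z_L^{(2)}$ is zero, because the twist shifts the Fermi sea. In the
Heisenberg ring, (a) shows that $z_L^{(2)}<0$ at every even length.

To relate the zeros to the spectrum, take $q=1$. Let $E_0$ be the ground-state
energy of \eqref{chain}, and let $\Delta_L(\delta)$ be the gap above it. Since
$\Psi_0$ is a singlet, the standard LSM estimate \cite{LSM,T18} reads
\begin{equation}
 \Delta_L\,(1-z_L^2)\le\langle\Psi_0|U^\dagger\cH U|\Psi_0\rangle-E_0
 =\frac23\Bigl(1-\cos\frac{2\pi}L\Bigr)|E_0|\le\frac{4\pi^2S(S+1)}{3L}.
 \label{lsm}
\end{equation}
The gap is therefore $O(1/L)$ at each of the $2S$ points $\delta_l$. Wherever the
gap is bounded below uniformly in $L$, we have $z_L=(-1)^N[1-O(1/L)]$, the form
found for VBS states in Ref.~\cite{NT}. For example, Theorem~\ref{main}(a) and
the uniform gap of even $S=1$ rings \cite{OpenAI} give $z_L=-1+O(1/L)$ at
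$\delta=0$.

\subsection{The spin-$1/2$ ladder}

Reference~\cite{NT} also treats the two-leg ladder
\begin{equation}
 \cH=\sum_{j=1}^L\bigl[\bm S_j\cdot\bm S_{j+1}+\bm T_j\cdot\bm T_{j+1}
 +J_\perp\bm S_j\cdot\bm T_j
 +J_\times(\bm S_j\cdot\bm T_{j+1}+\bm T_j\cdot\bm S_{j+1})\bigr]
\end{equation}
with spins $1/2$ and periodic boundary conditions. Its order parameters
$z_{\rm odd}$ and $z_{\rm even}$ are given by \eqref{zL} with $q=1$, with $S_j^z$
replaced by $S_j^z+T_j^z$ and by $S_j^z+T_{j+1}^z$, respectively. Exact
diagonalization at $L=14$ showed them to have opposite signs. We prove this at
all even lengths in the unfrustrated region $J_\perp J_\times\le0$.

\begin{theorem}
Let $L\ge4$ be even and $(J_\perp,J_\times)\ne(0,0)$. If
$J_\perp\ge0\ge J_\times$, then $z_{\rm odd}>0>z_{\rm even}$. If
$J_\perp\le0\le J_\times$, then $z_{\rm odd}<0<z_{\rm even}$.
\end{theorem}

\begin{proof}
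Give $\bm S_j$ the sign $(-1)^j$. Give $\bm T_j$ the opposite sign in the first
case, and the same sign in the second. The model is connected and satisfies
\eqref{model}. Translation preserves $\cH$ and reverses $\sigma$. By
\eqref{sumrule}, $N$ is half the sum of the two signs in cell $L$. This cell is
$\{\bm S_L,\bm T_L\}$ for $z_{\rm odd}$ and $\{\bm S_L,\bm T_1\}$ for
$z_{\rm even}$. So $(N_{\rm odd},N_{\rm even})$ is $(0,1)$ in the first case and
$(1,0)$ in the second. Properties (N1) and (N2) finish the proof.
\end{proof}

\section{Summary}

We have proved that the Lee--Yang zeros of the twisted ground-state generating
function are simple for every connected Heisenberg magnet of the form
\eqref{model}. The number of valence bonds measured by the twist therefore
changes in unit steps. In the bond-alternating chain this gives at least $2S$
sign changes of $z_L$ for every $S$ and every even $L>2S+1$. It also fixes the
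sign of $z_L$ in the uniform integer-spin chain and in the unfrustrated ladder,
without any assumption on the gap.

Three questions are left open. We have not excluded additional zeros beyond the
$2S$ found here. Our argument gives no lower bound on their spacing that is
uniform in $L$, so it does not prove the Affleck--Haldane prediction of $2S$
distinct transitions in the infinite chain. Finally, it does not cover the
frustrated ladder, where the sign condition in \eqref{model} fails.

\end{document}
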